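# Cutting sequences determine negatively curved surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler and Flatto asked whether the cutting sequences of geodesics across a fundamental polygon determine a hyperbolic surface. Grabiner and Lagarias proved this for the standard modular triangle. We answer the question for all finite-area hyperbolic surfaces and for closed surfaces of variable negative curvature. If the polygon has a finite vertex, its cutting sequences determine the Riemannian metric and the polygon up to scale, apart from point-symmetric exceptions that we classify. For generic compact polygons, even the topological conjugacy class of the subshift determines the metric up to scale. The main ingredient is a rigidity theorem for the geodesics through a single point.

## 1. Introduction

### Setting

A *surface* is a pair $(X,\Gamma)$. Here $X$ is a complete, simply connected, smooth Riemannian surface of negative curvature, and $\Gamma$ is a discrete group of orientation-preserving isometries, possibly with torsion. We assume that either $X/\Gamma$ is compact, or the curvature is constant and $X/\Gamma$ has finite area.

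A *fundamental polygon* $P$ is a convex polygon with finitely many geodesic sides and all angles less than $\pi$. Its translates, the *tiles*, must form a locally finite side-to-side tiling of $X$, with $\Gamma$ acting simply transitively on the tiles. A side may be paired with itself. Finite vertices of tiles are called *corners*. Ideal vertices are the parabolic fixed points, or *cusps*.

Label the sides of each tile by the corresponding sides of $P$. An oriented geodesic is *regular* if it meets no corner and has no endpoint at a cusp. Its *cutting sequence* lists the sides through which it leaves successive tiles. The closure of the set of these sequences is a subshift $\Sigma_P$. It records no lengths, times or frequencies.

If $P$ has no corners, then $\Sigma_P$ consists of all sequences without backtracking and depends only on the side pairing. We therefore assume that there is a corner.

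### Previous results

Adler and Flatto [AF, §10] asked whether $\Sigma_P$ determines $P$ and $\Gamma$, for their $(8g-4)$-sided polygons in genus $g$. Grabiner and Lagarias [GL] posed the question for general hyperbolic polygons. They answered it positively for the standard domain of $PSL(2,\mathbb Z)$ and left higher genus as their first open problem.

The strongest related results I know concern constant curvature.

- Duchin, Erlandsson, Leininger and Sadanand [DELS] proved symbolic rigidity for Euclidean polygonal billiards and flat cone surfaces.
- Erlandsson, Leininger and Sadanand [ELS] treated hyperbolic metrics on closed surfaces with cone angles above $2\pi$. Such a metric is determined by the endpoints of its nonsingular geodesics, unless it is a branched cover of an orbifold with all cone points lying over points of even order. They ask for versions with cusps and with variable curvature (their Q5 and Q6).
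- Battista and Souto [BS] proved generic rigidity of hyperbolic surfaces from data that include crossing times.

In variable curvature, Otal [O] and Croke [C] proved that the marked length spectrum determines the metric. We use their theorem.

### New results

For $p\in X$, let $s_p$ be the geodesic symmetry $\exp_p(w)\mapsto\exp_p(-w)$. Let $\sigma_p$ be the involution of the circle $\partial X$ that exchanges the ends of each geodesic through $p$.

Call $P$ *exceptional* if $s_v$ is an isometry for every corner $v$ and the group
$$\widehat\Gamma=\langle \Gamma,\ s_v : v \text{ a corner}\rangle$$
is discrete. For example, $P$ is not exceptional if the curvature has nonzero gradient at some corner.

Suppose $P$ is exceptional. Let $(X',\widehat\Gamma')$ be a surface and $\theta:\widehat\Gamma\to\widehat\Gamma'$ an isomorphism that is *type-preserving*, meaning that it matches parabolic elements. Replace each corner $v$ of $P$ by the fixed point of $\theta(s_v)$, and each ideal vertex by the corresponding cusp. We show that the result is a fundamental polygon for $\theta(\Gamma)$, and call it a *deformation* of $P$.

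A *homothety* is an isometry up to a constant scale factor. It may reverse orientation.

**Theorem A.** *Let $P_1,P_2$ be fundamental polygons of surfaces $(X_1,\Gamma_1)$ and $(X_2,\Gamma_2)$, and suppose $P_1$ has a corner. A bijection between their sides carries $\Sigma_{P_1}$ onto $\Sigma_{P_2}$ if and only if one of the following holds.*

1. *It is induced by a homothety $X_1\to X_2$ that maps $P_1$ to $P_2$ and conjugates $\Gamma_1$ to $\Gamma_2$.*
2. *$P_1$ is exceptional, and the bijection identifies $(P_2,\Gamma_2)$ with a deformation of $(P_1,\Gamma_1)$.*

The next theorem uses only the abstract dynamical system.

**Theorem B.** *Let $P_1,P_2$ be compact, and suppose that no closed geodesic of $X_1/\Gamma_1$ passes through a corner. If $\Sigma_{P_1}$ and $\Sigma_{P_2}$ are topologically conjugate, then some homothety $X_1\to X_2$ conjugates $\Gamma_1$ to $\Gamma_2$ and maps the corners onto the corners.*

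Closed geodesics cover a set of area zero. So when $\Gamma_1$ is torsion-free, the hypothesis holds after almost every small perturbation of the corners.

Both theorems rest on the following one. A homeomorphism $h:\partial X_1\to\partial X_2$ acts on geodesics through their endpoints.

**Theorem C.** *Let $h:\partial X_1\to\partial X_2$ be a homeomorphism that conjugates $\Gamma_1$ to $\Gamma_2$ and is not induced by a homothety. Then there is a discrete group $G\supset\Gamma_1$ of isometries of $X_1$, conjugated by $h$ to a discrete group of isometries of $X_2$, with the following property. If $h$ maps all geodesics through a point $p\in X_1$ to geodesics through one point of $X_2$, then $s_p\in G$.*

*In the compact case, it suffices that the images of the geodesics through $p$ all meet a fixed finite set.*

Thus the endpoints of the geodesics through one point determine the metric up to scale, unless that point is a centre of symmetry.

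**Corollary 1.** *Let $P$ have curvature $-1$ and a corner. Among polygons of curvature $-1$, the shift $\Sigma_P$ determines $(P,\Gamma)$ up to isometry if and only if $\widehat\Gamma$ is non-discrete or is a triangle group.*

The Adler–Flatto polygon is obtained by cutting a closed surface of genus $g$ along a chain of simple closed geodesics $c_1,\dots,c_{2g}$. Consecutive curves meet once, and the others are disjoint. This polygon exists for every negatively curved metric.

**Corollary 2.** *All negatively curved metrics for which the hyperelliptic involution of the chain is isotopic to an isometry have the same Adler–Flatto shift. In particular, all hyperbolic surfaces of genus $2$ do. For $g\ge3$, on an open dense subset of Teichmüller space, every fundamental polygon is determined by its shift, together with its group.*

So the answer to the original question is no in genus 2 and generically yes in higher genus.

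For compact polygons of constant curvature, Theorem A closely parallels [ELS]. The main new content is variable curvature and Theorem B, which I believe is new even in constant curvature. Theorems A and C answer the analogues of Q5 and Q6 for smooth marked points. General cone angles are not treated here.

## 2. Standard facts

**(F1)** A type-preserving isomorphism $\theta:\Gamma_1\to\Gamma_2$ is induced by a unique homeomorphism $h:\partial X_1\to\partial X_2$. If $\gamma_n o_1\to\xi$, then $\theta(\gamma_n)o_2\to h\xi$, for any $o_i\in X_i$. This follows from the Morse lemma in the compact case; see [T] for cusps.

**(F2)** A sequence of distinct tiles leaves every compact set. The angles under which these tiles are seen from a fixed point therefore tend to $0$. Every $\Gamma$-orbit accumulates on all of $\partial X$.

In the remaining facts, $X/\Gamma$ is compact.

**(F3)** $\Gamma$ acts minimally on $\partial X$ and cocompactly on triples of distinct points. A nontrivial element with a fixed point on $\partial X$ is hyperbolic. The pairs of fixed points of hyperbolic elements are dense in $\partial X\times\partial X$.

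**(F4)** The weak stable and unstable foliations of the geodesic flow are $C^1$ [HP]. They are transverse to each other and to the unit tangent circles. Hence $\partial X$ has a $C^1$ structure in which every visual map $T^1_pX\to\partial X$ is a $C^1$ diffeomorphism. Isometries and all the maps $\sigma_p$ act by $C^1$ diffeomorphisms. The Liouville measure on the space of geodesics has the form
$$L=\rho(\xi,\eta)\,d\xi\,d\eta,$$
where $\rho$ is symmetric, positive and continuous off the diagonal. It is invariant and ergodic under $\Gamma$.

**(F5)** Two negatively curved metrics on a closed surface with the same marked length spectrum are isometric by a map homotopic to the identity [O, C]. By Crofton's formula, $L$ determines the marked length spectrum.

Passing to torsion-free subgroups gives the form we need. Suppose a homeomorphism $\partial X_1\to\partial X_2$ conjugates a finite-index subgroup of $\Gamma_1$ onto one of $\Gamma_2$ and takes $L_1$ to $cL_2$. Then it is induced by a homothety, which is an isometry if $c=1$.

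## 3. Proof of Theorem C

### The case with cusps

Rescale so that $X_1=X_2=\mathbb H^2$, and put
$$G=PSL(2,\mathbb R)\cap h^{-1}PSL(2,\mathbb R)h.$$
This is a closed subgroup of $PSL(2,\mathbb R)$. Its Lie algebra is invariant under the Zariski dense group $\Gamma_1$, so $G$ is discrete or is the whole group.

In the second case, conjugation by $h$ is a continuous automorphism of $PSL(2,\mathbb R)$, hence is conjugation by an isometry $H$. Then $H^{-1}h$ commutes with $PSL(2,\mathbb R)$, so $h=H$, contrary to assumption.

Thus $G$ is discrete and contains $\Gamma_1$ with finite index, so $hGh^{-1}$ is discrete too. If $h\sigma_ph^{-1}=\sigma_q$, then $s_p\in G$ by definition.

### The compact case

Use $h$ to identify the two boundaries with one circle $S$, and the two groups with one group $\Gamma$. Then $S$ carries two $C^1$ structures. Fix a parametrization for each, with the same orientation. Write $D_i$, $|\cdot|_i$ and $\rho_i$ for derivative, arc length and Liouville density in structure $i$.

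Call an orientation-preserving homeomorphism between open arcs, or of $S$, *bismooth* if it is a $C^1$ diffeomorphism in both structures. Let $G\supset\Gamma$ be the group of bismooth homeomorphisms of $S$.

**Proposition 3.** *Every bismooth map of an arc extends to an element of $G$. The index $[G:\Gamma]$ is finite, and $G$ acts by isometries on both $X_1$ and $X_2$.*

The principle that maps near the identity force a conjugacy to be smooth is familiar for analytic circle actions; see [ER]. Here the Liouville measure lets us apply it in class $C^1$.

For bismooth $f$, the density of $f^*L_i$ with respect to $L_i$ is
$$j_if(\xi,\eta)=\frac{\rho_i(f\xi,f\eta)\,D_if(\xi)\,D_if(\eta)}{\rho_i(\xi,\eta)}.\tag{1}$$
It equals $1$ for $f\in\Gamma$. For a closed arc $J=[a,b]$ and $\xi\notin J$, define
$$u_i^{\xi,J}(x)=\frac{\int_a^x\rho_i(\xi,\eta)\,d_i\eta}{\int_a^b\rho_i(\xi,\eta)\,d_i\eta}.$$
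This is a $C^1$ chart $J\to[0,1]$ for structure $i$, and it depends continuously on $(\xi,a,b)$. Since $j_i\gamma=1$,
$$u_i^{\gamma\xi,\gamma J}\circ\gamma=u_i^{\xi,J}\qquad(\gamma\in\Gamma).\tag{2}$$

**Step 1.** *There is $\varepsilon>0$ such that every sufficiently short arc $J=[a,b]$ contains a point $x$ with*
$$\left|\frac{|[a,x]|_1}{|J|_1}-\frac{|[a,x]|_2}{|J|_2}\right|\ge\varepsilon.$$

Suppose $u_1^{\xi,J}=u_2^{\xi,J}$ for some $(\xi,J)$. Then the two structures agree inside $J$, and hence everywhere by minimality. So $L_1$ and $L_2$ are equivalent, and by ergodicity they are proportional. By (F5), $h$ is induced by a homothety, a contradiction.

Thus $\max_J|u_1^{\xi,J}-u_2^{\xi,J}|$ is a positive, continuous, $\Gamma$-invariant function of the triple $(\xi,a,b)$. By cocompactness it has a lower bound $2\varepsilon>0$. If $J$ is short and $\xi$ is at a definite distance from it, then $\log\rho_i(\xi,\cdot)$ is nearly constant on $J$. So $u_i^{\xi,J}$ is within $\varepsilon/2$ of normalized length, which proves the claim.

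**Step 2.** *(a) Two bismooth maps on the same arc that agree near one point are equal. (b) If bismooth maps $f_n$ on an arc converge locally to the identity in both $C^1$ topologies, then $f_n$ is the identity for large $n$.*

Choose an integer $K$ and $\delta>0$ with $1/K+2(e^{K\delta}-1)<\varepsilon$. Suppose that $x,fx,\dots,f^Kx$ lie in a sufficiently short arc on which $f$ is bismooth and $|\log D_if|<\delta$ for both $i$. We claim that $fx=x$.

Otherwise these points are in monotone order and divide an arc $J$ into $K$ pieces. In either structure, the lengths of consecutive pieces have ratio between $e^{-\delta}$ and $e^\delta$. So the normalized distance from $x$ to $f^kx$ is within $e^{K\delta}-1$ of $k/K$. The two normalized positions of any point of $J$ then differ by less than $\varepsilon$, contradicting Step 1.

In particular, $f$ is the identity near any fixed point at which $|\log D_if|<\delta$ for both $i$. For (a), apply this to $g^{-1}f$ at a boundary point of the interior of $\{f=g\}$. It shows that this interior is closed. For (b), fix $x$. The claim gives $f_nx=x$ for large $n$. Then $f_n$ is the identity near $x$, and (a) applies.

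**Step 3.** *Let $f$ be bismooth on an arc $I$, and let $\gamma\in\Gamma$ have attracting fixed point $x\in I$. Then $f\gamma^k=\beta f$ near $x$, for some $k\ge1$ and $\beta\in\Gamma$.*

Let $y$ be the repelling point of $\gamma$. Choose a closed arc $J\subset I\setminus\{y\}$ with $x$ in its interior, and a point $\zeta\notin fJ$. Put $J_n=\gamma^nJ$. By cocompactness there are $\beta_n\in\Gamma$ such that, along a subsequence, $(\zeta_n,J_n')=\beta_n(\zeta,fJ_n)$ converges to a point and a nondegenerate closed arc not containing it.

Put $F_n=\beta_nf\gamma^n:J\to J'_n$. By (2),
$$u_i^{\zeta_n,J'_n}\circ F_n\circ(u_i^{y,J})^{-1}=u_i^{\zeta,fJ_n}\circ f\circ(u_i^{y,J_n})^{-1}.$$
The right side is a diffeomorphism of $[0,1]$. Its derivative is a constant multiple of $\rho_i(\zeta,f\eta)D_if(\eta)/\rho_i(y,\eta)$, where $\eta$ runs over $J_n$. Since $J_n$ shrinks to $x$, this diffeomorphism tends to the identity in $C^1$.

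Hence, along the subsequence, $F_n$ converges to a diffeomorphism in both $C^1$ topologies. Apply Step 2(b) to $F_n^{-1}F_{n'}$ near $x$, for consecutive indices $n<n'$ of the subsequence. Eventually $F_n=F_{n'}$ near $x$. Take $k=n'-n$ and $\beta=\beta_{n'}^{-1}\beta_n$.

**Step 4.** *If $f$ is bismooth on an arc $I$, then $j=j_if$ is constant.*

Let $\gamma$ have its attracting point $x$ and its repelling point $y$ in $I$. Let $A\subset I$ be the closed arc between them. Since $\gamma A=A$, the identity $f\gamma^k=\beta f$ extends to a neighbourhood of $A$ by Step 2(a). So $j$ is invariant under $\gamma^k$ on pairs in $A$. For $\eta$ inside $A$, iterating forwards and backwards gives
$$j(y,\eta)=j(y,x)=j(\eta,x).$$
By (F3) and continuity, $j(a,b)=j(a,c)=j(b,c)$ whenever $a<b<c$ in $I$. As $j$ is symmetric, it is constant.

**Step 5.** *Every bismooth map $f$ of an arc extends to an element of $G$.*

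Take $\gamma,x,y,k,\beta$ as in Step 3. Then $fx$ is an attracting fixed point of $\beta$. Let $y'$ be its repelling point. For $\eta\ne y$, the point
$$\hat f(\eta)=\beta^{-n}f\gamma^{kn}(\eta)$$
is independent of $n$ for large $n$. This defines a bismooth map from $S\setminus\{y\}$ onto $S\setminus\{y'\}$. Extend it to a homeomorphism by setting $\hat f(y)=y'$.

By Step 4, $j_i\hat f$ is constant. Solving (1) for $D_i\hat f(\eta)$, with $\xi=x$, shows that this derivative has a finite positive limit as $\eta\to y$. So $\hat f\in G$. It extends $f$ by Step 2(a).

**Step 6.** *$G$ preserves $L_1$ and $L_2$.*

By Step 4, each $f\in G$ multiplies $L_i$ by a constant. Consider
$$M_i=\sup\,\min\{L_i([a,b]\times[c,d]),\ L_i([b,c]\times[d,a])\},$$
where the supremum is over cyclically ordered quadruples. By cocompactness we may keep $(a,b,c)$ in a compact set of triples. Then one of the gaps $[c,d]$ and $[d,a]$ has length bounded below, so one of the two boxes stays away from the diagonal. Thus $0<M_i<\infty$. Since $f$ permutes the quadruples, the constant is $1$.

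**Step 7.** *$[G:\Gamma]$ is finite.* (Compare [M], on circle actions that preserve an area form on pairs.)

Suppose $f_n\in G$ lie in distinct cosets $\Gamma f_n$. Fix a cyclically ordered triple $(a,b,c)$. We may assume that $f_n(a,b,c)$ converges to a triple of distinct points. By Step 6,
$$D_if_n(\xi)\,D_if_n(\eta)=\frac{\rho_i(\xi,\eta)}{\rho_i(f_n\xi,f_n\eta)}.\tag{3}$$
Applying (3) to the three pairs from $\{a,b,c\}$ shows that the derivatives at $a,b,c$ have positive limits. Taking $\xi=a$ then bounds $D_if_n$ above and below on $[b,c]$. The other two arcs are treated in the same way.

So a subsequence of $f_n$ converges uniformly to a homeomorphism. By (3), its derivatives converge uniformly to positive functions in both structures. By Step 2, the subsequence is eventually constant, a contradiction.

Now (F5) shows that each element of $G$ is induced by an isometry of $X_1$ and by an isometry of $X_2$. This proves Proposition 3. ∎

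**End of the proof of Theorem C.** Suppose the images of the geodesics through $p$ all meet a finite set $W\subset X_2$. Then $S$ is covered by the closed sets $E_w=\{\xi:\sigma_p\xi=\sigma_w\xi\}$, for $w\in W$. Two of these sets share at most two points. So finitely many points cut $S$ into arcs, each contained in one $E_w$.

On each arc, $\sigma_p=\sigma_w$ is bismooth by (F4), and so equals an element of $G$. Since $\sigma_p$ is $C^1$ in structure 1, the elements on adjacent arcs differ by some $g\in G$ with $gy=y$ and $D_1g(y)=1$, where $y$ is the common endpoint.

By (3), such a $g$ preserves the measure $\rho_1(y,\eta)\,d_1\eta$ on $S\setminus\{y\}$. So it has no attracting or repelling point there. By (F3), applied to $G$, it is the identity.

Thus $\sigma_p\in G$. The corresponding isometry reverses every geodesic through $p$, so it is $s_p$. ∎

## 4. Proof of Theorem A

### Recovering the tiling

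Suppose $\Sigma_{P_1}=\Sigma_{P_2}$ after identifying the labels. Call the finite blocks of this shift *allowed*. We first recover the combinatorics of the tiling from the allowed words. For Euclidean billiards, an analogous reconstruction appears in [CCDLO].

A word and an initial tile determine a sequence of sides to be crossed, each with a left and a right endpoint. By convexity of the tiles, a geodesic follows the word exactly when all left endpoints lie strictly on its left and all right endpoints strictly on its right. This condition is open. So a word is allowed exactly when some geodesic follows it.

**Step 1: the pairing.** The word $ab$ is forbidden exactly when $b$ is the side paired with $a$. So the two pairings agree.

**Step 2: the cyclic order.** Let $b,b',c,d$ be distinct sides. We consider words $w$ that end by entering a tile through $c$, and prove two statements about a single polygon.

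*(i) If $b,b'$ separate $c$ from $d$, and $wb$ and $wb'$ are allowed, then $wd$ is allowed.*

Let $\ell$ and $\ell'$ follow $wb$ and $wb'$. If they cross, rotate $\ell$ to $\ell'$ about their intersection through an angle less than $\pi$. Otherwise slide $\ell$ to $\ell'$ through the region between them. A point on the left of both, or on the right of both, stays on that side. So all intermediate geodesics follow $w$. An interior point of $d$ changes sides, so one of them follows $wd$.

*(ii) If there is a corner and $b,b'$ are consecutive, then for some $w$ the words $wb$ and $wb'$ are allowed and $wd$ is not.*

Let $z$ be the common vertex of $b$ and $b'$, finite or ideal. By (F2), there is a corner $v$ such that the segment from $v$ to $z$ crosses the interior of $c$. Let $\ell_0$ be the complete geodesic containing it. The closure of $d$ lies strictly on one side of $\ell_0$, say the right.

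Perturb $\ell_0$ to a geodesic $\ell$ that still passes through or ends at $z$, and has $v$ on its right. Arrange that $\ell$ meets no corner except possibly $z$, and that its initial point $\xi$ is not a cusp. Since all angles at $v$ are less than $\pi$, some side at $v$ points to the left of $\ell_0$. So for a small perturbation:

- before crossing $c$, the geodesic $\ell$ crosses a side with right endpoint $v$;
- the closure of $d$ lies strictly to the right of the geodesic from $\xi$ through $v$.

Let $w_n$ consist of the last $n$ symbols of $\ell$ up to its crossing of $c$. Moving $\ell$ slightly to either side of $z$ shows that $w_nb$ and $w_nb'$ are allowed.

Suppose that every $w_nd$ is allowed. By (F2), geodesics following these words subconverge to a geodesic from $\xi$ that meets the closure of $d$. By the first property above, $v$ lies weakly on its right. By the second, $v$ lies strictly on its left. This contradiction proves (ii).

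Apply (ii) to $P_1$ and (i) to $P_2$. Sides that are consecutive in $P_1$ must be consecutive in $P_2$. Orient $X_2$ so that the cyclic orders agree.

**Step 3: ideal vertices.** The pairing and the cyclic order determine the periodic word obtained by circling a given vertex repeatedly. At a cusp, all finite parts of this word are allowed. At a corner they are not, because a geodesic cannot cross a side twice. So corners correspond to corners.

**Step 4: the number of tiles at a corner.** Let $v,v'$ be corresponding corners, surrounded by $N_1$ and $N_2$ tiles.

Take a geodesic $\ell$ through $v$ that meets no other corner and has no cusp endpoint. Let $p_n$ and $f_n$ be its $n$ symbols before and after $v$. Pushing $\ell$ to either side gives allowed words $p_nuf_n$ and $p_nu'f_n$. Here $u$ goes counterclockwise around $v$, $u'$ goes clockwise, and $|u|+|u'|=N_1$.

Follow these two words in $X_2$ by geodesic segments $\alpha_n$ and $\alpha'_n$. Place them so that they pass through the same tiles during $p_n$, and so that $u$ and $u'$ go around $v'$. After $u$ and $u'$ they reach tiles that are $N_1$ steps apart around $v'$, and $v'$ is the same labelled vertex of both tiles. So these tiles, and the subsequent tiles of $f_n$, differ by a rotation about $v'$ through
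$$\Theta=2\pi N_1/N_2.$$

Let $\omega$ be the differential of the polar angle at $v'$. Its integral along a path through a prescribed sequence of tiles depends only on the endpoints of the path. We may therefore compare $\alpha_n$ and $\alpha'_n$ with two paths that coincide during $p_n$ and differ by the rotation during $f_n$. Moving endpoints within the first and last tiles changes the integrals by $o(1)$, by (F2). Hence
$$\int_{\alpha_n}\omega-\int_{\alpha'_n}\omega=\Theta+o(1).\tag{4}$$

A geodesic segment missing $v'$ subtends an angle less than $\pi$. So $\Theta\le2\pi$, that is, $N_1\le N_2$. By symmetry, $N_1=N_2$.

**Step 5: the involutions.** Each $\Gamma_i$ is presented by its side pairings, with the inverse relations and the relations around corners. These presentations now agree. So the labelled tilings are isomorphic, and we obtain an isomorphism $\Gamma_1\to\Gamma_2$. It is type-preserving by Step 3. Let $h$ be its boundary map, and write $v\mapsto v'$ for the correspondence of corners.

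In (4) we now have $\Theta=2\pi$, which forces $\int_{\alpha_n}\omega\to\pi$. Let $\xi$ be the initial point of $\ell$. By (F1) and (F2), the endpoints of $\alpha_n$ converge to $h\xi$ and $h\sigma_v\xi$. These points therefore lie in opposite directions from $v'$. This holds for all but countably many $\xi$, so
$$h\sigma_v=\sigma_{v'}h\qquad\text{for every corner }v.\tag{5}$$

### Necessity

Suppose $h$ is induced by a homothety $H$. Then (5) gives $Hv=v'$ for every corner. The map $h$ also matches the ideal vertices, since they are fixed by corresponding parabolic elements. So alternative 1 holds.

Otherwise Theorem C puts every $s_v$ in the discrete group $G$, so $P_1$ is exceptional. Conjugation by $h$ is type-preserving and sends $s_v$ to $s_{v'}$. So alternative 2 holds.

### Sufficiency

Homotheties clearly preserve cutting sequences. Let $\theta:\widehat\Gamma\to\widehat\Gamma'$ define a deformation, with boundary map $h$. Orient $X'$ so that $h$ preserves orientation. The involution $\theta(s_v)$ is the symmetry about its fixed point $v'$, so (5) holds. For a cusp $z$, put $z'=hz$.

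The position of $v$ relative to a geodesic $(\xi,\eta)$, namely left, on or right, is the position of $\sigma_v\xi$ relative to it. Therefore:

$(*)$ *Every vertex $z$ has the same position relative to any geodesic $\ell$ as $z'$ has relative to $h\ell$.*

Apply $(*)$ to the geodesics containing sides. It shows that the vertices of each tile $T$ correspond, in order, to the vertices of a convex polygon $T'$ with angles less than $\pi$. It also shows that adjacent tiles give polygons on opposite sides of their common side. The polygons $T'$ form a locally finite family, because they are the translates of one polygon whose ideal vertices are cusps.

Let a regular geodesic $\ell$ cross the tiles $T_n$ in order. By $(*)$, $h\ell$ meets exactly the polygons $T'_n$, through the corresponding sides. The segments $h\ell\cap T'_n$ are laid end to end, and by local finiteness they cover $h\ell$.

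The geodesics $h\ell$ are dense. So the polygons $T'$ cover $X'$ and have disjoint interiors. They form a tiling whose regular geodesics are exactly the $h\ell$, with the same cutting sequences. ∎

**Proof of Corollary 1.** In constant curvature every $s_v$ is an isometry. If $\widehat\Gamma$ is non-discrete, alternative 1 of Theorem A applies. If it is discrete, the labelled hyperbolic deformations are parametrized by its Teichmüller space, because the labelled polygon and its side pairings determine the generators of $\widehat\Gamma$. This space is a point for triangle groups and has positive dimension otherwise. Forgetting labels identifies only finitely many deformations at a time. ∎

**Proof of Corollary 2.** An isometric hyperelliptic involution $\iota$ reverses each $c_j$. So it is a half-turn at each point $c_j\cap c_{j+1}$, and $\widehat\Gamma$ is the discrete group of all lifts of $\{1,\iota\}$.

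For two such metrics, the boundary map of the identity conjugates these groups and matches the lifts of the $c_j$. By $(*)$, one Adler–Flatto polygon is a deformation of the other. In genus 2, every hyperbolic metric realizes $\iota$.

For $g\ge3$, the maximal Fuchsian groups form an open dense subset of Teichmüller space [G]. For these groups, $\widehat\Gamma\supsetneq\Gamma$ cannot be discrete. ∎

## 5. Proof of Theorem B

### Galleries

Let $P$ be compact. A sequence $x\in\Sigma_P$ describes tiles $(T_n)$, where $T_0=P$ and $x_n$ is the exit side of $T_n$. Regular geodesics whose cutting sequences tend to $x$ converge to the geodesic $\ell(x)$ from $\lim T_{-n}$ to $\lim T_n$. The map $x\mapsto\ell(x)$ is continuous.

For $\gamma\in\Gamma$, call $(\gamma T_n)$, up to reindexing, a *gallery* of $\gamma\ell(x)$. Call $x$ its *code at* $\gamma P$.

A regular geodesic gives each corner a sign, left or right, and crosses exactly the sides whose endpoints have opposite signs. Passing to limits describes the galleries of any geodesic $\ell$ in the same way. Corners off $\ell$ have their natural signs, and **the corners on $\ell$ receive any signs that change at most once along $\ell$**. Indeed, a nearby geodesic crosses $\ell$ at most once. Conversely, any such pattern is realized on a given finite set of corners by turning $\ell$ slightly about a suitable point.

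Pointwise convergence of signs implies convergence of codes. Each geodesic has countably many galleries, and has exactly one if and only if it is regular. Two galleries of $\ell$ differ by a *flip* at $v$ if their signs differ only at $v$.

Let $\phi:\Sigma_{P_1}\to\Sigma_{P_2}$ be a conjugacy. Choose $r$ such that $\phi$ and $\phi^{-1}$ are sliding block codes of radius $r$. The next lemma needs no hypothesis on closed geodesics.

**Lemma 4.** *Let $x,y$ be the codes at $P_1$ of two galleries that differ by a flip. If $x_n=y_n$ for $|n|\le r$, then $\ell(\phi x)=\ell(\phi y)$.*

*Proof.* Let the flip be at $v\in\ell=\ell(x)$. The galleries differ only in how they go around $v$. Reversing time if necessary, assume that $x_n=y_n$ for all $n\le r$. Then $\ell(\phi x)$ and $\ell(\phi y)$ have the same initial point.

Suppose they are distinct. Uncountably many regular geodesics from that initial point lie strictly between them. Each has the form $\ell(\phi z)$, where $\phi z$ agrees with $\phi x$ for $n\le0$. Such a sequence $z$ has the following property.

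$(**)$ *If $x^k\to x$ and $y^k\to y$, with $x^k_n=y^k_n$ for $n\le r$, then there are $z^k\to z$ with $z^k_n=x^k_n$ for $n\le-r$.*

To see this, choose regular geodesics that converge to $\ell(\phi z)$ and lie between $\ell(\phi x^k)$ and $\ell(\phi y^k)$, with the same initial point. Their codes agree with $\phi x^k$ for $n\le0$. Now apply $\phi^{-1}$.

Both sign patterns on $\ell$ change at most once. So the corners before $v$ have one common sign, and those after $v$ have the opposite sign. Turning $\ell$ about $v$ in a suitable direction produces exactly these signs. By (F2), we can turn it in that direction to geodesics $\ell_k\to\ell$ that pass through corners $v_k\to\infty$ before reaching $v$.

Fix a sign $s$. Give the corners of $\ell_k$ before $v$ the sign $s$, and those after $v$ the opposite sign. The two choices at $v$ give codes $x^k\to x$ and $y^k\to y$ as in $(**)$.

Place the galleries of $z^k$ and $z$ so that they share their tiles of index at most $-r$ with those of $x^k$ and $x$. Let $m_k\to m$ be their geodesics. For large $k$, the corner $v_k$ is an endpoint of a side crossed in this common past. So $v_k$ lies weakly on side $s$ of $m_k$. As $m_k$ and $\ell_k$ have the same initial point, all of $\ell_k$ lies weakly on that side.

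In the limit, $\ell$ lies weakly on side $s$ of $m$. This holds for both signs, so $m=\ell$. But there are uncountably many $z$ and only countably many galleries of $\ell$, a contradiction. ∎

### From the conjugacy to a homothety

**Step 1.** *No closed geodesic of $X_2/\Gamma_2$ meets a corner.*

Suppose one does, and lift it to $X_2$. Its all-left gallery has a periodic code $x'$. The galleries that switch from left to right far in the future have distinct codes converging to $x'$, and consecutive ones differ by flips.

Apply Lemma 4 to $\phi^{-1}$ and use continuity. The preimages of these codes all have the geodesic $\ell(\phi^{-1}x')$. That geodesic projects to a closed one and has several galleries, so it meets a corner. This contradicts the hypothesis.

The hypotheses are now symmetric in $P_1$ and $P_2$. Let $\Lambda_i$ be the annulus of oriented geodesics of $X_i$.

**Step 2.** *The rule $\ell(x)\mapsto\ell(\phi x)$ induces a bijection $\Lambda_1/\Gamma_1\to\Lambda_2/\Gamma_2$. This bijection and its inverse have continuous local lifts near every geodesic.*

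Every $\ell_0\in\Lambda_1$ has arbitrarily long segments without corners. Otherwise the oriented segments between its consecutive corners would have bounded length, and two of them would be $\Gamma_1$-equivalent. Then $\ell_0$ would project to a closed geodesic through a corner.

Choose a tile $T$ in the middle of a sufficiently long such segment. For $\ell$ in a neighbourhood $U$ of $\ell_0$, all galleries of $\ell$ contain $T$, and their codes at $T$ agree for $|n|\le r$. Put
$$\psi_U(\ell)=\ell(\phi x),$$
where $x$ is any of these codes.

This does not depend on $x$. Indeed, the sign patterns of the form left-then-right are connected by flips, as are those of the form right-then-left. The closure of each family contains both constant patterns. So Lemma 4 and continuity apply.

The map $\psi_U$ is continuous because $\Sigma_{P_1}$ is compact. Shifting a code changes its geodesic by a group element, so the rule is well defined on orbits. The same construction for $\phi^{-1}$ gives the inverse.

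**Step 3.** *There is a global lift $\psi:\Lambda_1\to\Lambda_2$. On unoriented geodesics it is given by a homeomorphism $h:\partial X_1\to\partial X_2$ that conjugates $\Gamma_1$ to $\Gamma_2$.*

First, two continuous lifts $\psi,\psi'$ on a connected open set differ by a unique element of $\Gamma_2$. Remove the countably many points whose images have nontrivial stabilizer. The remaining set is dense and path connected, and it is partitioned by the relatively closed sets $\{\psi'=\gamma\psi\}$. By Sierpiński's theorem, an interval has no nontrivial countable partition into closed sets. So only one $\gamma$ occurs.

The local lifts can therefore be continued along all paths. They give a map $\widetilde\psi:\widetilde\Lambda_1\to\widetilde\Lambda_2$ of universal covers. Let $\widetilde\Gamma_i$ be the group of all lifts of elements of $\Gamma_i$.

The same uniqueness argument shows that composing $\widetilde\psi$ with the map built from $\phi^{-1}$, in either order, gives an element of $\widetilde\Gamma_1$ or $\widetilde\Gamma_2$. So $\widetilde\psi$ is a homeomorphism. Uniqueness also shows that it conjugates $\widetilde\Gamma_1$ onto $\widetilde\Gamma_2$.

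The deck group is the centre of $\widetilde\Gamma_i$, because it is central and $\Gamma_i$ has trivial centre. Hence $\widetilde\psi$ descends to a homeomorphism $\psi$, equivariant for an isomorphism $\theta:\Gamma_1\to\Gamma_2$.

Let $h$ be the boundary map of $\theta$. Both $\psi$ and $h$ send the axis of each hyperbolic $\gamma$ to the axis of $\theta(\gamma)$. Axes are dense, so the two maps agree on unoriented geodesics.

**Step 4.** *For each corner $v$ of $X_1$, the images of the geodesics through $v$ all meet a finite set of corners of $X_2$.*

These geodesics form a compact set, so it suffices to work in one neighbourhood $U$ from Step 2. There is $N$ such that every $\ell\in U$ through $v$ has two codes at $T$ that differ at some index $|n|\le N$. Their images under $\phi$ differ at some index $|n|\le N+r$.

These images are codes at $P_2$ of two galleries of $\psi_U(\ell)$. Where the galleries diverge, some corner has different signs, and so lies on $\psi_U(\ell)$. This corner belongs to one of the finitely many tiles within $N+r$ steps of $P_2$.

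**Conclusion.** Suppose $h$ is not induced by a homothety. By Step 4 and Theorem C, $s_v\in G$ for every corner $v$. For distinct corners $v,w$, the isometry $s_ws_v$ translates along the geodesic through them. A power of it lies in $\Gamma_1$. This gives a closed geodesic through a corner, contrary to the hypothesis.

So $h$ is induced by a homothety $H$. By Step 4, infinitely many geodesics through $Hv$ pass through one corner, so $Hv$ is that corner. The same argument applies to $H^{-1}$. Hence $H$ maps the corners onto the corners. ∎

I do not know whether the hypothesis of Theorem B can be weakened to the assumption that $P_1$ is not exceptional.

## References

[AF] R. Adler and L. Flatto, *Geodesic flows, interval maps, and symbolic dynamics*, Bull. Amer. Math. Soc. 25 (1991), 229–334.

[BS] L. Battista and J. Souto, *Can you hear the shape of a hyperbolic surface? Now for real*, arXiv:2604.27990.

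[C] C. Croke, *Rigidity for surfaces of non-positive curvature*, Comment. Math. Helv. 65 (1990), 150–169.

[CCDLO] A. Calderon, S. Coles, D. Davis, J. Lanier and A. Oliveira, *How to hear the shape of a billiard table*, preprint, 2018.

[DELS] M. Duchin, V. Erlandsson, C. Leininger and C. Sadanand, *You can hear the shape of a billiard table: symbolic dynamics and rigidity for flat surfaces*, arXiv:1804.05690.

[ELS] V. Erlandsson, C. Leininger and C. Sadanand, *Hyperbolic cone metrics and billiards*, arXiv:2104.12176.

[ER] A. Eskif and J. Rebelo, *Global rigidity of conjugations for locally non-discrete subgroups of* $\mathrm{Diff}^\omega(S^1)$, arXiv:1507.03855.

[G] L. Greenberg, *Maximal Fuchsian groups*, Bull. Amer. Math. Soc. 69 (1963), 569–573.

[GL] D. Grabiner and J. Lagarias, *Cutting sequences for geodesic flow on the modular surface and continued fractions*, arXiv:math/9707215.

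[HP] M. Hirsch and C. Pugh, *Smoothness of horocycle foliations*, J. Differential Geom. 10 (1975), 225–238.

[M] D. Monclair, *Differentiable conjugacy for groups of area preserving circle diffeomorphisms*, arXiv:1402.0424.

[O] J.-P. Otal, *Le spectre marqué des longueurs des surfaces à courbure négative*, Ann. of Math. 131 (1990), 151–162.

[T] P. Tukia, *On isomorphisms of geometrically finite Möbius groups*, Publ. Math. IHÉS 61 (1985), 171–214.
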